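# Exact Laws of Mixedness and Entanglement for General Interactions with Closed Timelike Curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine what a finite-dimensional Deutschian closed timelike curve (D-CTC) can do to a $d$-level system through an arbitrary unitary interaction, without ancillas. A map $f$ on density matrices is rational and never lowers the entropy if and only if, for every $0\le\lambda<1$, the map $\lambda f+(1-\lambda)I/d$ is exactly the evolution of a circuit with a unique self-consistent solution. One circuit serves all inputs. No noise is needed when the outputs have full rank and the entropy gain is nondegenerate. With $\lceil 2\ln d\rceil$ pure qubits added, every rational map with full-rank values is realized exactly. For half of an entangled pair, a continuous evolution can be approximated if and only if, at each input, it can be approximated using an ordinary environment whose entropy does not grow.

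## I. Introduction

General relativity admits spacetimes with closed timelike curves (CTCs). Deutsch [1] proposed a quantum model of them which makes no reference to the geometry. A chronology-respecting (CR) system $A=\mathbb C^d$, $d\ge2$, in a state $\rho$ meets a CTC system $C$ through a unitary $U$. The state of $C$ must be self-consistent,
$$\sigma_\rho=\Phi_\rho(\sigma_\rho),\qquad \Phi_\rho(\sigma)=\mathrm{tr}_A[U(\rho\otimes\sigma)U^\dagger],\tag{1}$$
and the CR system leaves in the state
$$f(\rho)=\Gamma_\rho(\rho),\qquad \Gamma_\rho(\,\cdot\,)=\mathrm{tr}_C[U(\,\cdot\otimes\sigma_\rho)U^\dagger].\tag{2}$$
We take $C$ finite-dimensional. We call the circuit *regular* if Eq. (1) has exactly one solution for every $\rho$, so that no selection rule is needed. In the postselected model (P-CTC) [2], the output is instead proportional to $\Xi\rho\Xi^\dagger$ with $\Xi=\mathrm{tr}_CU$.

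Jung and Park [3] compared the two models for a controlled gate between two qubits. They found that a D-CTC increases neither the length of the Bloch vector nor the concurrence with a distant qubit, whereas a P-CTC can increase both. They left general interactions open.

Parts of the general answer are known. A D-CTC cannot lower the von Neumann entropy $S$ of the whole CR system [1]. For one fixed input, Eq. (1) describes a correlated catalyst. Wilming [4,5] proved the conjecture of Boes *et al.* [6] that such a catalyst reaches every state of larger entropy and no smaller rank. There $U$ is tailored to a single pair of states, and uniqueness is not required. Brun, Wilde and Winter [7] treated all inputs at once and showed that D-CTCs approximate every continuous map, using a growing supply of pure ancillas. Biswas and Winter [8] obtained approximate many-copy conversions of unknown states with sublinear ancillas. These works do not say which maps one interaction can realize exactly.

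In this paper we answer that question up to an arbitrarily small amount of white noise. Theorem 1 in Sec. II is exact as in Ref. [5], covers all inputs as in Ref. [7], uses no ancilla, and gives a unique solution of Eq. (1). Its closest classical relative is the theorem of Mossel and Peres [9] that finite automata simulate exactly the rational functions of a coin's bias. Unlike those automata, our circuits must be reversible and return one output for each input. In Sec. III we characterize the possible actions on entangled inputs, where the entropy of the CR system is no longer the right criterion.

## II. Mixedness for general interactions

For P-CTCs the answer is known [2,10]. Every contraction is the average of two unitaries, so one CTC qubit gives any $\Xi$ up to scale. A rank-one $\Xi$ purifies every input that it does not annihilate.

We turn to D-CTCs. Let $\mathcal D$ be the set of states of $A$, and put $\omega=I/d$ and $m=d^2-1$. Write $x=\rho-\omega=\sum_ax_aT_a$ in an orthonormal basis of traceless Hermitian matrices, with Hilbert–Schmidt norm $|x|$. A function on $\mathcal D$ is *rational* if it is a polynomial in the $x_a$ divided by a scalar polynomial that is positive on $\mathcal D$. Entropies use natural logarithms, and $\langle\cdot\rangle$ denotes the expectation in a tensor power of $\rho$.

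**Theorem 1.** *For a map $f:\mathcal D\to\mathcal D$ the following are equivalent.*

*(i) $f$ is rational and $S(f(\rho))\ge S(\rho)$ for all $\rho$.*

*(ii) For every $0\le\lambda<1$ there is a regular circuit whose output is exactly $\lambda f(\rho)+(1-\lambda)\omega$ for all $\rho$.*

The evolution of any regular circuit satisfies (i). Indeed, subadditivity gives $S(\rho)+S(\sigma_\rho)\le S(f(\rho))+S(\sigma_\rho)$. The fixed space of a channel is spanned by states, so regularity makes $1-\Phi_\rho$ invertible on traceless matrices. Cramer's rule then shows that $\sigma_\rho$ is rational. Applying this to the circuits in (ii) and letting $\lambda\to1$ proves (i).

For the converse we approximate $f$ with an error small relative to $|x|$, and then realize the error itself exactly. We use four known facts.

* **(F1)** If $\eta_1,\eta_2$ are states on one space and $S(\eta_1)<S(\eta_2)$, finite mixtures of unitaries take $\eta_1^{\otimes n}$ to within $o(1)$ of $\eta_2^{\otimes n}$ in trace norm [4,5].
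* **(F2)** The $l$-site marginal of a permutation-invariant state on $A^{\otimes k}$ is within $O(d^2l/k)$, in trace norm, of a mixture of states $\rho^{\otimes l}$ [11].
* **(F3)** The Haar average of a continuous function from $U(d)$ to a finite-dimensional vector space equals its arithmetic mean over some finite set [12].
* **(F4)** Let $\|\cdot\|_2$ be the Hilbert–Schmidt norm of the normalized trace. If $m$ Hermitian contractions have commutators tending to zero in this norm, then their distance from a commuting Hermitian $m$-tuple tends to zero, uniformly in the dimension [13].

**Step 1: closing a periodic process into a regular circuit.** Call a channel *mixing* if its iterates take all states to the same limit. Let unitaries $U_1,\dots,U_n$ act cyclically on a memory $M$ and on fresh copies of $\rho$. Suppose that the channel on $M$ over one period is mixing for every $\rho$. Let $\bar\Gamma_\rho$ be the channel on $A$, averaged over one period in the steady state. We claim that for each integer $q\ge2$ there is a regular circuit with
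$$\Gamma_\rho=(1-1/q)\,\bar\Gamma_\rho+(1/q)\,\omega\,\mathrm{tr}(\,\cdot\,).\tag{3}$$
We use a clock, as in the catalysts of Refs. [4,14], and add idle steps which destroy its coherences.

Take a multiple $L$ of $qnd^2$ and put $N=L^2$. Let
$$C=M\otimes\mathbb C^N,\qquad U=\sum_{t\in\mathbb Z_N}V_t\otimes|t+1\rangle\langle t|.$$
At $N/q$ *idle* times, $V_t$ is a Weyl operator on $A$ alone. Each of the $d^2$ Weyl operators is used equally often, and hence at least $L$ times. With $X$ and $Z$ the shift and phase operators, we arrange that
$$V_t=I\ \ (0\le t<L),\qquad V_{jL}=X\ \ (1\le j<L),\qquad V_{jL-1}=Z\ \ (2\le j\le L).$$
The non-idle times, whose number is a multiple of $n$, carry $U_1,\dots,U_n$ cyclically.

In clock blocks, Eq. (1) reads
$$\sigma_{s+1,t+1}=\mathrm{tr}_A[V_s(\rho\otimes\sigma_{st})V_t^\dagger].$$
This step never increases the trace norm. If $s$ and $t$ are idle, it multiplies the block by $\mathrm{tr}(\rho V_t^\dagger V_s)$. Each cyclic diagonal $s-t=r$ with $1\le r\le N-L$ contains one pair with factor $\langle X\rangle$ and one with factor $\langle Z^\dagger\rangle$. Since $X$ and $Z$ have no common eigenvector,
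$$|\langle X\rangle\langle Z\rangle|<1.\tag{4}$$
Going once around the clock shows that these blocks vanish. Their adjoints include all remaining off-diagonal blocks. Each diagonal block has trace $1/N$ and is then fixed uniquely by the mixing property. The idle steps average to $\omega\,\mathrm{tr}(\cdot)$, which proves Eq. (3).

A *machine* is a unitary $W$ on $A^{\otimes n}\otimes M$ whose channel on $M$, with input $\rho^{\otimes n}$, is mixing for every $\rho$. If $\chi_1,\dots,\chi_n$ are its single-site outputs in the steady state, its *signal* is
$$F_W(\rho)=\frac1n\sum_i\chi_i-\omega .$$
A machine gives a periodic process as follows. Add a buffer $A^{\otimes n}$ to the memory, swap the $t$-th input with the $t$-th cell, and apply $W$ after the last swap. The period channel $\xi\mapsto W(\rho^{\otimes n}\otimes\xi_M)W^\dagger$ is mixing, and the $t$-th output is $\chi_t$. By Eq. (3), $\omega+(1-1/q)F_W$ is the evolution of a regular circuit.

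Let $\mathcal R$ be the set of maps $F$ such that $\lambda F$ is a signal for every $0\le\lambda<1$. Define $\mathcal P\subset\mathcal R$ in the same way, using machines without memory. It now suffices to show that (i) implies $f-\omega\in\mathcal R$. The elements of $\mathcal P$ are polynomials vanishing at $x=0$, so they have finite norm
$$\|F\|_*=\sup_{\rho\ne\omega}|F(\rho)|/|x|.$$

**Step 2: combining machines.** Machines can run side by side, because a tensor product of mixing channels is mixing. This gives three operations, none of which adds memory to memoryless machines.

*Erasing.* Run $d^2$ copies, and in the $g$-th copy apply the $g$-th Weyl operator to some designated outputs. Those outputs then contribute zero to the signal.

*Scaling.* For $\kappa\in[0,1]$ choose a unitary $V$ with $|\mathrm{tr}V|^2=1+\kappa m$. The Haar average over $V'$ of conjugation by $V'VV'^\dagger$ is $x\mapsto\kappa x$. By (F3) this is an arithmetic mean of finitely many conjugations. Applying each of them to the outputs of one copy multiplies the signal by $\kappa$.

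*Time sharing.* Let $F_j$ be finitely many signals, with $c_j\ge0$ and $\sum c_j<1$. Choose rational numbers $q_j>c_j$ with sum one. Scale $F_j$ by $c_j/q_j$, and give copies of that machine a fraction $q_j$ of the inputs. The resulting signal is $\sum c_jF_j$.

Thus $\mathcal R$ and $\mathcal P$ are convex and contain all signals of their respective kinds. To prove that $F$ belongs to either set, it is enough to realize $\lambda F$ for values of $\lambda$ approaching one.

Next, every polynomial $p$ with $0<p<1$ on $\mathcal D$ can be written as
$$p=\langle\hat p\rangle,\qquad 0\le\hat p\le I\ \text{ on some }A^{\otimes k}.\tag{5}$$
This plays the role of Pólya's theorem in Ref. [9]. To prove it, use $\mathrm{tr}\rho=1$ to write $p=\mathrm{tr}(h\rho^{\otimes l})$ with $h$ Hermitian. Let $\hat p$ be the average of $h\otimes I$ over permutations of $k$ sites. By (F2), every expectation value of $\hat p$ lies within $O(1/k)$ of $[\min p,\max p]$. Large $k$ gives Eq. (5).

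For such $p$ it follows that
$$F_0,F_1\in\mathcal P\ \Longrightarrow\ pF_1+(1-p)F_0\in\mathcal P.\tag{6}$$
Indeed, $\hat p$ is a convex combination of projectors, so it suffices to treat one projector $\Pi$. Let $W_0,W_1$ realize $\lambda F_0,\lambda F_1$ on a common, arbitrarily large number $n$ of sites. Apply $\Pi\otimes W_1+(I-\Pi)\otimes W_0$ and erase the $k$ control sites. The signal is the required one multiplied by $\lambda n/(n+k)$.

**Step 3: small polynomials.** We show that every polynomial map $H$ with traceless Hermitian values satisfies
$$\|H\|_*<m^{-3}\ \Longrightarrow\ H\in\mathcal P.\tag{7}$$
Let $O(V)$ be the matrix of $x\mapsto VxV^\dagger$. The functions $1\pm O_{ab}(V)$ are probability densities on $U(d)$, and Schur orthogonality gives
$$\int(1\pm O_{ab}(V))\,VxV^\dagger\,dV=\pm F_{ab},\qquad F_{ab}:=x_bT_a/m.$$
Hence $\pm F_{ab}\in\mathcal P$ (compare Ref. [15]). By Eq. (6), $gF_{ab}\in\mathcal P$ for every polynomial $g$ with $|g|<1$ on $\mathcal D$.

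Put $c=\|H\|_*$. In coordinates, write $H=G_0(x)x$ with a polynomial matrix $G_0$. Then $\|G_0(0)\|\le c$. Define
$$G_k=(1-\theta)G_0+\theta\,\frac{Hx^T}{|x|^2},\qquad\theta=1-(1-|x|^2)^k .$$
This is a polynomial matrix with $G_kx=H$. Since $|x|<1$ on $\mathcal D$,
$$\|G_k(x)\|\le c+(1-|x|^2)^k\max\{\|G_0(x)\|-c,\,0\}.$$
The last term tends to zero uniformly as $k\to\infty$, because the maximum is continuous and vanishes at $x=0$. For large $k$, the entries $g_{ab}$ of $G_k$ therefore obey $|m^3g_{ab}|<1$. Now $H=m^{-2}\sum_{ab}(m^3g_{ab})F_{ab}$, which proves Eq. (7).

**Step 4: division by means of one memory qubit.** Let $\ell=\langle e|\rho|e\rangle-\langle e'|\rho|e'\rangle$ for orthonormal vectors $e,e'$. Let $R=P/Q$ be a real rational function with $|P|<Q$ on $\mathcal D$. We show that
$$R\,\ell\,F_{ab}\in\mathcal R.\tag{8}$$
Rescaling Eq. (5) gives operators $\hat p_\pm\ge0$ on a common set of sites with $\langle\hat p_\pm\rangle=Q\pm P$. With one more site, put
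$$K_0=\sqrt{\hat p_+}\otimes|e\rangle\langle e'|+\sqrt{\hat p_-}\otimes|e'\rangle\langle e|+\sqrt{\tfrac12(\hat p_++\hat p_-)}\otimes\big(I-|e\rangle\langle e|-|e'\rangle\langle e'|\big).$$
Then $\langle K_0^\dagger K_0\rangle=Q-P\ell>0$ and $\langle K_0K_0^\dagger\rangle=Q+P\ell>0$.

Take two further pairs of sites, each pair with basis $|i\rangle$, $i\in\mathbb Z_{d^2}$. Define
$$Y=\sum_i\big(|ii\rangle\langle a_i|+|a_i\rangle\langle ii|\big),\qquad |a_i\rangle=\frac{|i,i+1\rangle-|i+1,i\rangle}{\sqrt2}.$$
This operator anticommutes with the exchange $\Sigma$ of the two pairs. Also $\langle Y^2\rangle\ge\sum_i\langle i|\rho^{\otimes2}|i\rangle^2>0$. Set $K=\epsilon K_0\otimes Y$, with $\epsilon>0$ chosen so that $\|K\|<1$. Couple all these sites to a memory qubit by the unitary
$$\begin{pmatrix}\sqrt{I-K^\dagger K}&-K^\dagger\\ K&\sqrt{I-KK^\dagger}\end{pmatrix}.$$

This unitary commutes with $\Sigma\otimes\sigma_z$, and $\Sigma$ commutes with the input state. The memory channel therefore acts separately on diagonal and off-diagonal matrices. On the diagonal it is a Markov chain with transition probabilities
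$$u_{0\to1}=\epsilon^2\langle Y^2\rangle(Q-P\ell),\qquad u_{1\to0}=\epsilon^2\langle Y^2\rangle(Q+P\ell).$$
Both lie in $(0,1)$, so the populations of $|0\rangle$ and $|1\rangle$ converge to $(1\pm R\ell)/2$.

Next let the memory control $X$ on one new site and $Z$ on another. This preserves the populations and, by Eq. (4), strictly contracts the off-diagonal part. Finally, let the memory choose between memoryless machines for $+\lambda F_{ab}$ and $-\lambda F_{ab}$ on $n$ more sites. No stage increases the trace norm of the off-diagonal part, so the whole memory channel is mixing. Erasing all but the last $n$ outputs and taking $n$ large proves Eq. (8).

**Step 5: approximation in the relative norm.** Let $f$ satisfy (i) and put $F=f-\omega$. We show that
$$\inf_{G\in\mathcal P}\|F-G\|_*=0.\tag{9}$$
Fix $\epsilon>0$. We first find, near each state $\rho_0$, an element of $\mathcal P$ within $\epsilon|x|$ of $F$.

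Suppose $\rho_0\ne\omega$. Mixing $f(\rho_0)$ with a little of $\omega$ makes its entropy strictly larger than $S(\rho_0)$. By (F1) and convexity, the values of elements of $\mathcal P$ at $\rho_0$ come arbitrarily close to $F(\rho_0)$. Continuity supplies the neighborhood.

Suppose $\rho_0=\omega$. The entropy condition gives $F(\omega)=0$. From
$$S(\omega+x)=\ln d-\tfrac d2|x|^2+O(|x|^3)$$
we see that the derivative $\Lambda$ of $F$ at $\omega$ is a contraction. It suffices to approximate $\Lambda$ by derivatives of elements of $\mathcal P$. Contractions are convex combinations of orthogonal matrices, so we need only treat an orthogonal $m\times m$ matrix $O$.

Let $\tau$ be the normalized trace on $A^{\otimes n}$, and put $\Theta_a=\sqrt{d/n}\sum_iT_a^{(i)}$. Expanding $\rho^{\otimes n}$ to first order shows that the derivative of $F_W$ has entries $\tau(W^\dagger\Theta_aW\Theta_b)$. Direct calculation also gives
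$$\tau(\Theta_a\Theta_b)=\delta_{ab},\qquad\tau(\Theta_a^4)=O(1),\qquad\|[\Theta_a,\Theta_b]\|_2=O(n^{-1/2}).$$
Clip the eigenvalues of each $\Theta_a$ to $[-s,s]$. This changes $\Theta_a$ by $O(1/s)$ in $\|\cdot\|_2$. It does not increase the commutator norms, because it does not increase differences of eigenvalues. Apply (F4) and let $s$ grow slowly with $n$. We obtain commuting Hermitian $D_a$ with $\|\Theta_a-D_a\|_2\to0$.

Let $|k\rangle$ be their joint eigenbasis, with eigenvalue vectors $z(k)\in\mathbb R^m$. Let $\mu_n$ be the empirical distribution of the $z(k)$. For each real vector $v$, the central limit theorem shows that the spectral distribution of $v\cdot\Theta$ tends to the centered Gaussian of variance $|v|^2$. The Hoffman–Wielandt inequality gives the same limit for $v\cdot D$.

By the Cramér–Wold theorem, $\mu_n$ tends weakly to the standard Gaussian on $\mathbb R^m$. Its second moments also converge, so it converges in the quadratic Wasserstein distance. The Gaussian is invariant under $O$. Hence the distance between $\mu_n$ and its image under $O$ tends to zero. By Birkhoff's theorem an optimal coupling is given by a permutation $\pi$, so
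$$d^{-n}\sum_k|z(\pi k)-Oz(k)|^2\to0.$$
For $W|k\rangle=|\pi k\rangle$ we get $\|W^\dagger\Theta_aW-\sum_cO_{ac}\Theta_c\|_2\to0$. The derivative of $F_W$ thus tends to $O$, as required.

Now choose finitely many of these neighborhoods covering $\mathcal D$, with approximants $F_j\in\mathcal P$. A subordinate continuous partition of unity $w_j$ gives $\|F-\sum w_jF_j\|_*\le\epsilon$. Every $\|F_j\|_*$ is finite, so uniformly small changes of the weights have a small effect in this norm. Make the weights strictly positive and write the sum in the nested form
$$b_1F_1+(1-b_1)\big(b_2F_2+(1-b_2)(\cdots)\big),$$
with continuous $0<b_j<1$. Approximate the $b_j$ uniformly by polynomials. The result lies in $\mathcal P$ by Eq. (6), which proves Eq. (9).

**Step 6: removing the error.** Choose a basis $\ell_1,\dots,\ell_m$ of linear functionals of $x$ of the kind used in Step 4. The numerator of $F-\Lambda x$ vanishes to second order at $x=0$. Therefore
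$$F=\Lambda x+\sum_{abc}R_{abc}\,\ell_cF_{ab}$$
with real rational functions $R_{abc}$.

Given $\delta>0$, split each $R_{abc}$ into a polynomial and a remainder of modulus less than $\delta$ on $\mathcal D$. This writes $F=F_{\rm pol}+F_{\rm rem}$, where $F_{\rm pol}$ is a polynomial and $\|F_{\rm rem}\|_*\le m^2\delta$. By Eq. (8), $F_{\rm rem}\in m^3\delta\,\mathcal R$.

By Eq. (9), choose $G\in\mathcal P$ with $\|F-G\|_*<\delta$. The polynomial $H=F_{\rm pol}-G$ has $\|H\|_*<(m^2+1)\delta$. Hence $H\in m^3(m^2+1)\delta\,\mathcal P$ by Eq. (7). Convexity gives
$$F=G+H+F_{\rm rem}\in\big(1+m^3(m^2+2)\delta\big)\mathcal R.$$
Since $\delta$ is arbitrary, $F\in\mathcal R$. This completes the proof of Theorem 1. ∎

We note five consequences and complements.

*(a) Qubits.* For $d=2$ the entropy condition says that the Bloch vectors obey $|\mathbf r'|\le|\mathbf r|$. The inequality of Ref. [3] therefore holds for every interaction. Conversely, every rational map with $|\mathbf r'|\le\lambda|\mathbf r|$ for some $\lambda<1$ is realized exactly. An example is $\mathbf r'=-\lambda\mathbf r$, which a linear channel can achieve only for $\lambda\le1/3$.

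*(b) No noise for a nondegenerate entropy gain.* Let $f$ be rational with full-rank values, and suppose that
$$S(f(\rho))\ge S(\rho)+c|x|^2$$
for some $c>0$. Then $f$ itself is realized by a regular circuit. Indeed, for small $t>0$ the map $g=\omega+(1+t)(f-\omega)$ takes values in a fixed compact convex set of full-rank states. There the gradient of $S$ at $\omega+y$ is $O(|y|)$. Since $|f-\omega|=O(|x|)$, we have $|S(g)-S(f)|=O(t|x|^2)$. So $g$ satisfies (i) for small $t$, and we take $\lambda=1/(1+t)$.

*(c) The noise cannot always be dropped.* Transposition satisfies (i), but no regular circuit realizes it. If one did, equality in subadditivity would give $U(\rho\otimes\sigma_\rho)U^\dagger=\rho^T\otimes\sigma_\rho$. Multiply three such equations and take the trace. Near $\omega$, continuity gives $\mathrm{tr}(\sigma_{\rho_1}\sigma_{\rho_2}\sigma_{\rho_3})\ne0$, so $\mathrm{tr}(\rho_1\rho_2\rho_3)$ would be real. This fails when $\omega$ is perturbed by the three Pauli matrices on a two-dimensional subspace.

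*(d) An exact form of the theorem of Ref. [7].* With $j=\lceil2\ln d\rceil$ pure CR qubits added, every rational $f$ with full-rank values is realized exactly, with no entropy condition. Take $t>0$ so that $g=\omega+(1+t)(f-\omega)$ is state-valued. For a state $\xi$ of the enlarged system, put
$$\phi=\frac1j\sum_{i=1}^j\big(\mathrm{tr}\,\xi\sigma_z^{(i)}\big)^2,\qquad h(\xi)=\big[\phi\,g(\xi_A)+(1-\phi)\omega\big]\otimes I/2^j .$$
By concavity, $S(h(\xi))$ falls short of the maximal entropy by at most $\phi\ln d$. By subadditivity and Pinsker's inequality, $S(\xi)$ falls short by at least $j\phi/2$. Thus $h$ satisfies (i). With $\lambda=1/(1+t)$, the resulting circuit takes $\rho\otimes|0\rangle\langle0|^{\otimes j}$ to $f(\rho)\otimes I/2^j$.

*(e) Approximate evolutions.* The uniform limits of evolutions of regular circuits are precisely the continuous maps that never lower the entropy. Necessity is immediate. For sufficiency, repeat Step 5 in the supremum norm, using the zero signal near $\omega$.

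## III. Entanglement for general interactions

Now let $A$ be entangled with a system $B$ that does not meet the CTC. A P-CTC applies the arbitrary local filter $\Xi\otimes I$ with certainty. The single-copy distillation of Ref. [3] is an instance of such filtering.

For a D-CTC, Eq. (1) involves only $\rho=\rho_A$, and the output is $(\Gamma_\rho\otimes\mathrm{id})(\rho_{AB})$. On each input the circuit therefore agrees with a local channel. Consequently no entanglement measure that is monotone under local channels can increase, for any $U$ and any solution of Eq. (1). The harder question is which local channels occur.

Let $\psi_\rho$ be the projector onto $\sum_i\sqrt\rho\,|i\rangle\otimes|i\rangle$. Call
$$J(\rho)=(\Gamma_\rho\otimes\mathrm{id})(\psi_\rho)$$
the *response* of the circuit. Every extension of $\rho$ arises from $\psi_\rho$ by a channel on the second factor, so $J$ determines all outputs. The buffer of Sec. II cannot be used directly here, because a delayed output is uncorrelated with the partner of the present input.

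Consider instead an ordinary finite-dimensional environment $E$ in a state $\eta$, and a unitary $V$ on $AE$. Let $\mathcal T(\rho)$ be the closure of the set of outputs $\mathrm{tr}_E[V(\psi_\rho\otimes\eta)V^\dagger]$, over all $E$, $V$ and $\eta$ such that
$$S(\eta')\le S(\eta),\qquad\eta'=\mathrm{tr}_A[V(\rho\otimes\eta)V^\dagger].\tag{10}$$
The entropy gained by an environment is known to constrain finite-memory channels [16] and the heat cost of operations [17]. Douglas [18] used it, together with recycling of the environment, to find the memory needed for repeated use of a fixed linear channel. Here the channel may depend on $\rho$, and the environment must be made from the input itself.

**Theorem 2.** *A map $J$ on $\mathcal D$ is a uniform limit of responses of regular circuits if and only if it is continuous and $J(\rho)\in\mathcal T(\rho)$ for every $\rho$.*

Necessity follows by taking $\eta=\eta'=\sigma_\rho$, which depends continuously on $\rho$.

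For sufficiency, define a *protocol* to consist of a memory $M=A^{\otimes k}$, initially in the state $\rho^{\otimes k}$, and unitaries $U_1,\dots,U_N$ on $AM$. Each $U_t$ acts on the memory and on a fresh copy of $\psi_\rho$. The response of the protocol is the mean of its $N$ outputs on $AB$, and its *overhead* is $k/N$.

Let $\mathcal G(\rho)$ be the closed set of states that are limits of responses at $\rho$ with overhead tending to zero. Running protocols consecutively, on separate memories, produces any rational mixture of their responses without exceeding the largest overhead. So $\mathcal G(\rho)$ is convex, and we may allow finitely many random choices within a protocol. We first show that $\mathcal T(\rho)\subset\mathcal G(\rho)$.

**The case $\rho\neq\omega$.** Let $(V,\eta)$ satisfy Eq. (10). Replace it by $V\oplus\mathrm{SWAP}$ and $(1-t)\eta\oplus t\omega$, with environment $E\oplus A$. The output changes by at most $2t$ in trace norm. The entropy change of the environment becomes
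$$(1-t)[S(\eta')-S(\eta)]+t[S(\rho)-\ln d]<0.$$
We may therefore assume that Eq. (10) is strict. After adding unused dimensions, we may also take $E=A^{\otimes e}$.

Fix an integer $c$ with $cS(\rho)<(c-2e)\ln d$. Up to $o(1)$, the state $\rho^{\otimes cn}$ lies in a typical subspace of dimension at most $d^{(c-2e)n}$. A unitary on a memory of $cn$ sites thus makes $2en$ sites nearly pure. A second unitary turns them into a purification of $\eta^{\otimes n}$, again up to $o(1)$. Both can be absorbed into $U_1$.

Run $T$ rounds. In each round, $n$ successive inputs interact through $V$ with the $n$ copies of $E$. Then a random unitary from (F1) restores $\eta'^{\otimes n}$ to $\eta^{\otimes n}$ up to $o(1)$. The errors at most add, so for fixed $T$ all outputs converge uniformly to the desired state as $n\to\infty$. The overhead is $c/T$, and $T$ can be taken as large as we wish.

**The case $\rho=\omega$.** Here Eq. (10) forces equality in subadditivity, so $V(\omega\otimes\eta)V^\dagger=\omega\otimes\eta'$. After a unitary on $E$, the operator $V$ commutes with $I\otimes\eta$, as for the equilibrating dilations of Ref. [19]. Decomposing $E$ into eigenspaces of $\eta$ and using convexity, we may assume that $\eta$ is maximally mixed.

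Write $A^{\otimes k}=(E\otimes\mathbb C^q)\oplus\mathbb C^r$ with $r<\dim E$. At every step apply $(V\otimes I)\oplus I$. The memory remains maximally mixed, and each output is within $2\dim E/d^k$ of the desired one. Taking first $k$ and then $N$ large proves the inclusion.

**One circuit for all inputs.** Fix $\epsilon>0$. By continuity and compactness, there is a finite open cover $\{\mathcal O_i\}$ of $\mathcal D$ with a protocol for each $\mathcal O_i$. This protocol has overhead below $\epsilon$ and response within $\epsilon$ of $J$ on $\mathcal O_i$.

As in Ref. [7], we use tomography. Measure $l$ further copies of $\rho$, each in one of finitely many bases that together determine the state. The cover has a positive Lebesgue number. For large $l$, grouping the outcomes therefore gives a projective measurement $\{\Pi_i\}$ that selects an $i$ with $\rho\in\mathcal O_i$, except with probability $\epsilon$, uniformly in $\rho$.

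Repeat the protocols until they have a common length $N\ge l/\epsilon$, and pad their memories to the largest size. The unitaries $\sum_i\Pi_i\otimes U_t^{(i)}$ then form one protocol, and no register is needed for the outcome. Its overhead is below $2\epsilon$, and its response is within $3\epsilon$ of $J$ everywhere.

Precede this protocol by swaps that load the whole memory with inputs. The loading steps change the mean response by at most $4\epsilon$. They also make the period channel constant, and hence mixing. Equation (3) with $q\ge1/\epsilon$ now gives a regular circuit whose response is within $9\epsilon$ of $J$. This proves Theorem 2. ∎

For example, take $d=2$ and
$$J(\rho)=\tfrac12\psi_\rho+\tfrac12(I-\rho)\otimes\rho^T .$$
This comes from the direct sum of the identity and a swap with the state $I-\rho$. It satisfies Eq. (10), since $S(I-\rho)=S(\rho)$. The marginal on $A$ is always completely mixed. Yet for the input $\alpha|00\rangle+\beta|11\rangle$ the output concurrence is
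$$|\alpha\beta|-|\alpha\beta|^2\ge\tfrac14\cdot2|\alpha\beta| .$$
Thus, to any accuracy, one circuit erases every Bloch vector while keeping at least a quarter of the concurrence of every pure input. The controlled gates of Ref. [3] cannot do this. They only multiply the coherence of $A$ by a number, and that number must vanish if a nonzero Bloch vector is to be erased.

The entropy of $A$ alone does not decide what is possible. The case $\rho=\omega$ above shows that $\mathcal T(\omega)$ consists of Choi states of factorizable channels. These form a closed convex set, which excludes the antisymmetric Werner–Holevo channel on a qutrit [20]. Hence no local D-CTC without ancillas brings a maximally entangled qutrit pair arbitrarily close to the normalized antisymmetric projector, although the two states have the same marginals.

## IV. Conclusions

We have treated arbitrary unitary interactions with a finite-dimensional D-CTC. Up to arbitrarily little white noise, the exact evolutions of regular circuits are the rational maps that obey the second law. A number of pure qubits depending only on $d$ removes the entropy condition. When the CR system has an entangled partner, entanglement never grows, and the approximately attainable evolutions are fixed by the entropy balance (10) of an ordinary environment. In particular, both D-CTC inequalities of Jung and Park hold for every interaction with a CR qubit.

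Some questions remain. We have not classified the degenerate maps that can be realized with $\lambda=1$; unitary conjugations can be, and transposition cannot. Our proofs give no useful bound on $\dim C$. Finally, Theorem 2 is approximate and allows environments of any finite size, so it would be interesting to find an exact counterpart.
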